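\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title[A Short Proof that K${\rm d}$V Preserves White Noise]
{A Short Proof that K${\bf d}$V Preserves White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Quastel and Valk\'o that the Korteweg--de Vries flow on $H^{-1}(\T)$ preserves white noise. Of the rough flow, only its existence and continuity are used, and no invariant measure is assumed known for any partial differential equation. Gronwall's inequality, applied to an explicit energy, compares KdV with its Fourier truncation. Jensen's inequality shows that the truncation nearly preserves a smoothed white noise.
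\end{abstract}

\maketitle

\section{White Noise and the K${\rm d}$V Flow}

For smooth real $f$ on $\T=\mathbb R/\mathbb Z$, the Korteweg--de Vries equation (KdV)
\begin{equation}\label{kdv}
u_t+u_{xxx}=3(u^2)_x,\qquad u(0)=f,
\end{equation}
has a global smooth solution $u(t)=\cS_tf$, along which $\int u$ and $\int u^2$ are constant. Unmarked integrals are over $\T$, the $L^p(\T)$ norm is $\|\cdot\|_p$, and $L^2_0$ is the space of real mean zero functions in $L^2(\T)$.

\begin{thm}\label{kt} (Kappeler and Topalov \cite{KT}; see also \cite{KV})
The maps $\cS_t$, $t\in\mathbb R$, extend to a group of continuous maps $\bar\cS_t:H^{-1}(\T)\to H^{-1}(\T)$.
\end{thm}

Mean zero white noise $Q_0$ is the law of
\begin{equation}\label{xi}
\xi=\sqrt2\sum_{k\ge1}\big(X_k\cos 2\pi kx+Y_k\sin 2\pi kx\big),
\end{equation}
where the $X_k,Y_k$ are independent standard Gaussians. The series converges in $H^{-1}(\T)$ almost surely, so $\bar\cS_t\xi$ is defined. Its law is denoted $\bar\cS_t^*Q_0$. The purpose of this note is to reprove the following.

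\begin{thm}\label{main} (Quastel and Valk\'o \cite{QV})
$\bar\cS_t^*Q_0=Q_0$ for every $t\in\mathbb R$.
\end{thm}

{\it Remarks.} 1. Theorem \ref{kt} is needed to state Theorem \ref{main}, and it is the only fact about rough solutions that we quote. The other tools are Liouville's theorem, a Sobolev inequality, and the inequalities of Gronwall and Jensen.

2. We know of four earlier proofs. The original \cite{QV} passes through the Miura transform. It rests on Bourgain's invariant measure for modified KdV \cite{Bo}, on the $L^2$ theory of that equation, and on a change of variables due to Cambronero and McKean \cite{CM}. Oh \cite{O1,O2} develops a local theory in Besov-type Fourier restriction spaces. Killip, Murphy and Vi\c san \cite{KMV} approximate KdV by commuting flows, built from the diagonal Green's function, which preserve white noise. Unlike ours, the proofs of Oh and of Killip, Murphy and Vi\c san also construct the dynamics.

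3. The fourth proof, by Oh, Quastel and Valk\'o \cite{OQV}, is the closest, and we take our plan from it: approach $Q_0$ by Gibbs measures of KdV, and then use the continuity of $\bar\cS_t$. That proof has two substantial ingredients. The first is the invariance of the Gibbs measures, which is quoted from \cite{Bo} and depends on the local theory in Fourier restriction spaces. Its place is taken here by the identity (\ref{identity}), obtained by integrating by parts. The second is the weak convergence of the Gibbs measures to $Q_0$, which is proved through a uniform exponential moment estimate and tightness. Its place is taken by the pointwise inequality (\ref{jensen}).

4. Some further ideas are borrowed. The $L^2$ cutoff in the Gibbs measure is due to Lebowitz, Rose and Speer \cite{LRS}. Bounding truncated trajectories by means of a finite dimensional invariant measure is Bourgain's method \cite{Bo}. Comparison with a fixed smooth solution is the usual device of weak--strong uniqueness. The cubic term in the energy (\ref{energy}) is a normal form correction \cite{Sh}; it corresponds, in physical space, to the first differentiation by parts of Babin, Ilyin and Titi \cite{BIT}. For earlier energies with such corrections see \cite{CKSTT} and, for differences of solutions, \cite{KP}.

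5. The mean can be restored by the Galilean symmetry
$\bar\cS_t(f+m)=m+(\bar\cS_tf)(\cdot+6mt)$. As $Q_0$ is translation invariant, Theorem \ref{main} shows that KdV preserves the law of $\xi+m$ for any random constant $m$ independent of $\xi$.

\section{Truncated K${\rm d}$V on $L^2_0$}

Let $\Pi_N$ be the projection onto the Fourier modes $e^{2\pi ikx}$, $|k|\le N$, and let $V_N=\Pi_NL^2_0$. The truncated equation
\begin{equation}\label{trunc}
v_t+v_{xxx}=3\Pi_N(v^2)_x
\end{equation}
is an ordinary differential equation on $V_N$. It conserves $\int v^2$, since $\int v(v^2)_x=0$, so its solutions are global. It can be written
\begin{equation}\label{ham}
v_t=\partial_x\nabla\mathcal H(v),\qquad \mathcal H(v)=\int\big(\tfrac12v_x^2+v^3\big),
\end{equation}
where $\nabla$ is the gradient on $V_N$ for the $L^2$ inner product. Because $\partial_x$ is antisymmetric on $V_N$, the flow conserves $\mathcal H$, and the divergence ${\rm Tr}(\partial_x\nabla^2\mathcal H)$ of the vector field is zero. By Liouville's theorem the flow preserves Lebesgue measure on $V_N$.

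For $f\in L^2_0$, let $\cS^N_tf$ be the solution of (\ref{trunc}) starting from $\Pi_Nf$. We fix $T>0$ from now on, and put
\begin{equation}
A_N(f)=\int_0^T\|\cS^N_tf\|_\infty\,dt.
\end{equation}

\begin{thm}\label{conv}
Let $f\in L^2_0$. Then $\cS^N_Tf\to\bar\cS_Tf$ in $H^{-1}(\T)$ along any sequence $N\to\infty$ on which $A_N(f)$ is bounded.
\end{thm}

\begin{proof}
We compare $v=\cS^N_tf$ with the solution $u=\cS_t\Pi_Mf$ of KdV. Both are smooth, have mean zero, and have $L^2$ norm at most $R=\|f\|_2$. Below, $C$ depends only on $R$, while $C_M$ depends only on $f$, $T$ and $M$.

Let $w=u-v$, and let $W$ be its mean zero primitive. Since $W$ vanishes somewhere,
\begin{equation}\label{W}
\|W\|_\infty\le\|w\|_2\le2R.
\end{equation}
With $L=\partial_t+\partial_x^3$, equations (\ref{kdv}) and (\ref{trunc}) give $LW=h$, where
\begin{equation}\label{h}
h=3(u+v)w+r-c,\qquad r=3(1-\Pi_N)(v^2),\qquad c=3\int(u+v)w.
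\end{equation}
Define the energy
\begin{equation}\label{energy}
\mathcal E=\int\big(w^2+qW^2\big),\qquad q=2u+2R^2.
\end{equation}
By (\ref{W}), $|2\int uW^2|\le2R\|w\|_2\|W\|_2\le\frac12\|w\|_2^2+2R^2\|W\|_2^2$. Hence
\begin{equation}\label{coercive}
\tfrac12\|w\|_2^2\le\mathcal E\le C\|w\|_2^2.
\end{equation}

To differentiate $\mathcal E$ we use the rule $\frac d{dt}\int\phi\psi=\int(\phi L\psi+\psi L\phi)$. Since $(u+v)w=2uw-w^2$, and since $r$ is orthogonal to $v_x\in V_N$,
\begin{equation}\label{first}
\frac d{dt}\int w^2=2\int wh_x=6\int u_xw^2-2\int u_xr.
\end{equation}
Since $L(W^2)=2Wh+3(w^2)_x$ and $Lq=6(u^2)_x$,
\begin{equation}\label{second}
\frac d{dt}\int qW^2=2\int qWh-6\int u_xw^2-12\int u^2Ww.
\end{equation}
The terms $\int u_xw^2$ cancel in the sum, which is the reason for the choice of $q$. Inserting (\ref{h}) and using $\int W=0$, we are left with
\begin{equation}\label{identity}
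\frac{d\mathcal E}{dt}=12\int\big[uv+R^2(u+v)\big]Ww-4c\int uW+2\int r\,(qW-u_x).
\end{equation}

By (\ref{W}) and the Cauchy--Schwarz inequality, the first term on the right is at most $12(R\|v\|_\infty+2R^3)\|w\|_2^2$, and the second is at most $24R^2\|w\|_2^2$. For the third, put $g=qW-u_x$, so that $g_x=qw+2u_xW-u_{xx}$. As $u$ is smooth and does not depend on $N$, (\ref{W}) gives $\|g_x\|_2\le C_M$ on $[0,T]$. Therefore
\[
\Big|\int rg\Big|=3\Big|\int v^2\,(1-\Pi_N)g\Big|
\le3R^2\sum_{|k|>N}|\hat g(k)|\le3R^2N^{-1/2}\|g_x\|_2\le C_MN^{-1/2}.
\]
With (\ref{coercive}), these bounds give $d\mathcal E/dt\le C(1+\|v\|_\infty)\mathcal E+C_MN^{-1/2}$ on $[0,T]$. By Gronwall's inequality,
\begin{equation}\label{gronwall}
\|\cS_T\Pi_Mf-\cS^N_Tf\|_2^2\le Ce^{C(T+A_N(f))}\big(\|\Pi_Mf-\Pi_Nf\|_2^2+C_MN^{-1/2}\big).
\end{equation}
Along a sequence on which $A_N(f)\le a$, it follows that
\[
\limsup_N\|\bar\cS_Tf-\cS^N_Tf\|_{H^{-1}}
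\le\|\bar\cS_Tf-\cS_T\Pi_Mf\|_{H^{-1}}+Ce^{C(T+a)}\|\Pi_Mf-f\|_2.
\]
The right side tends to $0$ as $M\to\infty$, by Theorem \ref{kt}.
\end{proof}

\section{Truncated K${\rm d}$V on Smoothed White Noise}

For $\eps>0$, with $\xi$ as in (\ref{xi}), let
\begin{equation}
f^\eps=(1-\eps^4\partial_x^2)^{-1/2}\xi,\qquad f^\eps_N=\Pi_Nf^\eps.
\end{equation}
The law of $f_N^\eps$ on $V_N$ has density proportional to $\exp\{-\frac12\int(v^2+\eps^4v_x^2)\}$. For each $x$, the value $f_N^\eps(x)$ is a centered Gaussian of variance
\begin{equation}\label{var}
\sum_{0<|k|\le N}\frac1{1+4\pi^2\eps^4k^2}\le\int_{\mathbb R}\frac{dk}{1+4\pi^2\eps^4k^2}=\frac1{2\eps^2}.
\end{equation}
In particular $f^\eps\in L^2_0$ almost surely.

\begin{thm}\label{almost}
There is an absolute constant $K$ such that for all $\eps$, all $N$, and all Borel functions $F:V_N\to[-1,1]$,
\begin{equation}\label{near}
\big|\E F(\cS^N_Tf^\eps)-\E F(f^\eps_N)\big|\le2K\sqrt\eps.
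\end{equation}
Moreover, there is a finite $a=a(\eps,T)$ such that for all $N$,
\begin{equation}\label{tight}
\mathbb P\big(A_N(f^\eps)>a\big)\le2K\sqrt\eps.
\end{equation}
\end{thm}

\begin{proof}
Consider the weight
\begin{equation}
\rho(v)={\bf 1}\Big(\eps^3\int v^2\le1\Big)\,e^{-\eps^4\int v^3},\qquad \rho_N=\rho(f_N^\eps).
\end{equation}
The density of $f^\eps_N$ times $\rho$ is proportional to
${\bf 1}(\eps^3\int v^2\le1)\exp\{-\frac12\int v^2-\eps^4\mathcal H(v)\}$.
The flow of (\ref{trunc}) preserves both this function and Lebesgue measure. So for every $t$ and every bounded or nonnegative Borel $F$,
\begin{equation}\label{inv}
\E\big[\rho_NF(\cS^N_tf^\eps)\big]=\E\big[\rho_NF(f^\eps_N)\big].
\end{equation}

To remove the weight, we claim that for all $v\in V_N$,
\begin{equation}\label{jensen}
(\rho(v)-1)^2\le\eps^3\int v^2e^{2\eps|v|}.
\end{equation}
Let $m=\eps^3\int v^2$. If $m>1$, the left side is $1$ and the right side is at least $m$. If $m\le1$, then $y=\eps^4\int|v|^3$ is an average of the values $\eps|v(x)|$, with weights $\eps^3v(x)^2dx$, and of the value $0$, with weight $1-m$. By Jensen's inequality,
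\[
(\rho(v)-1)^2\le(e^y-1)^2\le e^{2y}-1\le\eps^3\int v^2e^{2\eps|v|}-m,
\]
which proves (\ref{jensen}). By (\ref{var}), the Gaussian $\eps f^\eps_N(x)$ has variance less than $1$. Taking expectations in (\ref{jensen}) therefore gives
\begin{equation}\label{rho}
\E(\rho_N-1)^2\le K^2\eps,\qquad K^2=\E\big[X_1^2e^{2|X_1|}\big].
\end{equation}
Thus dropping $\rho_N$ changes each side of (\ref{inv}) by at most $K\sqrt\eps$ when $|F|\le1$. This proves (\ref{near}).

For (\ref{tight}) we use the Sobolev inequality $\|v\|_\infty\le C\|\,|\partial_x|^{1/3}v\|_4$, which holds for mean zero $v$ because $\frac13>\frac14$. The centered Gaussian $|\partial_x|^{1/3}f^\eps_N(x)$ has variance at most $\sum_k|2\pi k|^{2/3}(1+4\pi^2\eps^4k^2)^{-1}<\infty$. Hence $\E\|f^\eps_N\|_\infty^4$ is bounded in $N$, and by (\ref{rho}) and the Cauchy--Schwarz inequality so is $\E[\rho_N\|f^\eps_N\|_\infty]$. Markov's inequality, and (\ref{inv}) with $F=\|\cdot\|_\infty$, now give
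\[
\mathbb P\big(A_N(f^\eps)>a\big)\le\E|\rho_N-1|+\frac1a\,\E\big[\rho_NA_N(f^\eps)\big]
\le K\sqrt\eps+\frac Ta\,\E\big[\rho_N\|f^\eps_N\|_\infty\big].
\]
It remains to take $a$ large.
\end{proof}

\section{Proof of Theorem \ref{main}}

By the group property it is enough to treat $t=T>0$. Let $F:H^{-1}(\T)\to[-1,1]$ be continuous. Fix $\eps$, and take $a$ from Theorem \ref{almost}. By Theorem \ref{conv}, almost surely
\[
{\bf 1}\big(A_N(f^\eps)\le a\big)\,\big|F(\bar\cS_Tf^\eps)-F(\cS^N_Tf^\eps)\big|\to0
\qquad\text{as }N\to\infty.
\]
Bounded convergence and (\ref{tight}) then give
\[
\limsup_{N\to\infty}\E\big|F(\bar\cS_Tf^\eps)-F(\cS^N_Tf^\eps)\big|\le4K\sqrt\eps.
\]
Combining this with (\ref{near}) and with $\E F(f^\eps_N)\to\E F(f^\eps)$, we obtain
\begin{equation}
\big|\E F(\bar\cS_Tf^\eps)-\E F(f^\eps)\big|\le6K\sqrt\eps.
\end{equation}
As $\eps\to0$, $f^\eps\to\xi$ in $H^{-1}(\T)$ almost surely. Since $F$ and $F\circ\bar\cS_T$ are bounded and continuous, $\E F(\bar\cS_T\xi)=\E F(\xi)$. Such functions $F$ determine a Borel probability measure on $H^{-1}(\T)$, so $\bar\cS_T^*Q_0=Q_0$. \qed

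\end{document}
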